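\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Convex Functions and Minimal Submanifolds in the Gibbons--Hawking Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trinca's theorem that, in the Eguchi--Hanson space and in the two-centre multi-Taub--NUT spaces, every compact minimal submanifold lies in the circle-invariant minimal sphere. We read off from the geodesic equation that the sum of the Euclidean distances to the two centres is strictly convex away from this sphere. The same estimate improves Trinca's confinement radius for any number of centres.
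\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex function is subharmonic on every minimal submanifold. A compact minimal submanifold\footnote{Submanifolds and varifolds have positive dimension and no boundary. Submanifolds may be immersed and need not be orientable.} therefore avoids the region where the function is strictly convex, and one well-chosen function can locate all such submanifolds at once.

The Gibbons--Hawking ansatz \cite{GH78} gives a family of spaces in which such functions can be sought explicitly. From distinct points $p_1,\dots,p_k\in\R^3$, called the centres, and a constant $m\geq0$, it produces a complete hyperk\"ahler $4$-manifold $(X,g)$ with an isometric circle action and a quotient map $\pi:X\to\R^3$. The metric is determined by the harmonic function
\begin{equation}\label{phi}
\phi=m+\sum_{j=1}^k\frac{1}{2r_j},\qquad r_j:=|x-p_j|.
\end{equation}
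The space is called multi-Eguchi--Hanson if $m=0$, and multi-Taub--NUT if $m>0$. When $k=2$, the preimage $S:=\pi^{-1}([p_1,p_2])$ of the segment joining the centres is a circle-invariant minimal $2$-sphere.

\subsection*{Main results}
Lotay and Oliveira \cite[Appendix B]{LO20} computed the Hessian of circle-invariant functions, and used it to exclude compact minimal submanifolds when $k=1$. For $k=2$ and $m=0$, Tsai and Wang \cite{TW18} used the convexity of the squared distance from $S$ to show that all compact minimal submanifolds lie in $S$. Lotay and Schulze \cite{LS20} extended this to varifolds. The case $k=2$ with arbitrary $m$ is due to Trinca \cite[Theorem 1.1]{Tr22}. The purpose of this paper is to give a simpler proof of his theorem, including its varifold form.

\begin{thm}[Trinca]\label{TwoCentres}
Suppose that $k=2$ and $m\geq0$. Then every compact minimal submanifold of $X$ is contained in $S$, and so is the support of every compactly supported stationary integral varifold. In particular, $S$ is the only compact minimal surface in $X$, and there is no compact minimal hypersurface.
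\end{thm}

The barriers in \cite{Tr22} are the preimages of the ellipsoids with foci $p_1$ and $p_2$. Their second fundamental forms are derived there from the structure equations and evaluated in spheroidal coordinates. Sylvester's criterion is then checked, first for $m=0$ and then for $m>0$. Finally, a theorem of Harvey and Lawson \cite{HaLa12} produces a convex function from each ellipsoid, and White's barrier principle for Brakke flows \cite{Wh15} is applied to it.

We keep Trinca's ellipsoids, but work with the function $r_1+r_2$ that defines them. Our main observation is that this function is itself convex on $X$:
\begin{equation}\label{TwoCentreHessian}
\Hess(r_1+r_2)\;\geq\;\frac{r_1+r_2}{(2\phi r_1r_2)^2}\,\bigl(r_1+r_2-|p_1-p_2|\bigr)\,g
\end{equation}
away from the centres. The right-hand side is positive off $S$ by the triangle inequality, so the theorem follows from the definition of stationarity. To prove \eqref{TwoCentreHessian}, we note that the acceleration of a projected geodesic is a rotated copy of $-\nabla\phi/(2\phi)$, and we apply the Cauchy--Schwarz inequality. The argument treats all $m\geq0$ together, and it uses none of the steps listed in the previous paragraph.

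With more centres, $X$ may contain unstable minimal spheres \cite{FT24}, but compact minimal submanifolds still cannot be far from the centres. The estimate behind \eqref{TwoCentreHessian} sharpens the corresponding theorem of \cite{Tr22}, which has a constant $C\approx5.07$ in place of the $2$ below, and an unspecified $r_0$.

\begin{thm}\label{ManyCentres}
Let $k\geq1$ and $m\geq0$. Then every compact minimal submanifold of $X$, and every compactly supported stationary integral varifold, lies in $\pi^{-1}(\{|x|\leq2\max_j|p_j|\})$. If $k\geq2$ and $p_1=0$, then no nonempty one lies in $\pi^{-1}(\{|x|<r_0\})$, where
\[
r_0:=\frac{\min_{j\geq2}|p_j|}{1+\sqrt{k-1}}.
\]
\end{thm}

The results of \cite{Tr22} on mean-convex barriers and on strong stability play no role in these two theorems, and we do not revisit them.

\section{The Gibbons--Hawking Ansatz}

We recall the metric, following the conventions of \cite{Tr22}, and write down its geodesic equation. The symbols $\la\cdot,\cdot\ra$, $|\cdot|$, $\nabla$ and $\times$ always refer to Euclidean $\R^3$, while $\grad$ and $\Hess$ refer to the Riemannian metric $g$. Functions on $\R^3$ are identified with their pullbacks to $X$.

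\subsection{Construction}
Let $U:=\R^3\setminus\{p_1,\dots,p_k\}$ and let $\phi$ be as in \eqref{phi}. Over $U$, the map $\pi$ is a principal circle bundle with a connection form $\eta$ satisfying $d\eta=\ast_{\R^3}d\phi$, and
\[
g=\phi^{-1}\eta^2+\phi\,g_{\R^3}.
\]
The manifold $X$ is obtained by adding one point over each centre. The metric extends smoothly, and $\pi$ extends continuously. In a local trivialization with fibre coordinate $\theta$, we have
\[
\eta=d\theta+\la A,dx\ra,\qquad \curl A=\nabla\phi.
\]

When $k=2$, the circle fibres over $[p_1,p_2]$ close up at the endpoints to form the smooth sphere $S$ (see \cite{LO20}). If the segment lies on the $x_3$-axis, the K\"ahler form $dx_3\wedge\eta+\phi\,dx_1\wedge dx_2$ restricts to the area form $dx_3\wedge\eta$ of $S$. Thus $S$ is a complex curve, and hence minimal.

\subsection{Geodesics}
It is classical that geodesics of $X$ project to trajectories of a charged particle in $\R^3$ (see, for instance, \cite{GR88}). We need this in the following form, in which the rotation is given by the Euler--Rodrigues formula.

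\begin{lemma}\label{Rotation}
Let $\gamma$ be a geodesic in $\pi^{-1}(U)$ with $g(\dot\gamma,\dot\gamma)=\phi$ at time $0$, and let $x:=\pi\circ\gamma$. Then there is a rotation $R$ of $\R^3$ such that, at time $0$,
\[
\ddot x=-\frac{R\nabla\phi}{2\phi}
\qquad\text{and}\qquad
|\dot x|^2-\la\dot x,n\ra^2=\frac{1-\la n,Rn\ra}{2}
\]
for every unit vector $n\in\R^3$.
\end{lemma}

\begin{proof}
Geodesics solve the Euler--Lagrange equations of
\[
L=\frac{\phi}{2}|\dot x|^2+\frac{1}{2\phi}\bigl(\dot\theta+\la A,\dot x\ra\bigr)^2.
\]
The equation for $\theta$ says that $q:=\phi^{-1}(\dot\theta+\la A,\dot x\ra)$ is constant. Since $\curl A=\nabla\phi$, the equation for $x$ is then
\[
\frac{d}{dt}(\phi\dot x)=\frac12\bigl(|\dot x|^2-q^2\bigr)\nabla\phi+q\,\dot x\times\nabla\phi.
\]
Equivalently, $2\phi\ddot x=-R\nabla\phi$, where
\[
Ry:=\bigl(q^2-|\dot x|^2\bigr)y+2\la\dot x,y\ra\dot x-2q\,\dot x\times y.
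\]
Since $g(\dot\gamma,\dot\gamma)=\phi\,(q^2+|\dot x|^2)$, at time $0$ we can write $q=\cos\alpha$ and $\dot x=(\sin\alpha)e$ with $|e|=1$. Then $Re=e$, and $Ry=(\cos2\alpha)y-(\sin2\alpha)\,e\times y$ for $y\perp e$. So $R$ is a rotation. Finally, $q^2=1-|\dot x|^2$ gives $\la n,Rn\ra=1-2|\dot x|^2+2\la\dot x,n\ra^2$.
\end{proof}

\section{Minimal Submanifolds}

Let $(M,g)$ be a Riemannian manifold.

\begin{definition}
An $l$-varifold in $M$ is a Radon measure $V$ on the bundle of tangent $l$-planes $W$. Its support is the support of its projection to $M$. It is stationary if $\int\Div_WY\,dV=0$ for every compactly supported smooth vector field $Y$.
\end{definition}

By the first variation formula, a compact minimal submanifold defines a stationary integral varifold, so it suffices to treat varifolds. The next lemma is the standard convex barrier argument (compare \cite{Si83,Wh10}). It does not require integrality.

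\begin{lemma}\label{Barrier}
Let $f:M\to\R$ be continuous and let $c\in\R$. Suppose that, on $\{f>c\}$, the function $f$ is smooth and $\Hess f$ is positive definite. Then every compactly supported stationary varifold $V$ is supported in $\{f\leq c\}$.
\end{lemma}

\begin{proof}
Fix $t>c$ and a smooth nondecreasing function $\chi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,t]$. The vector field $Y:=\chi(f)\grad f$, extended by zero, is smooth on $M$. We may cut it off outside a neighbourhood of the support of $V$, so
\[
0=\int\Div_WY\,dV=\int\Bigl(\chi(f)\Tr_W\Hess f+\chi'(f)\,\bigl\|df|_W\bigr\|^2\Bigr)\,dV.
\]
The integrand is nonnegative, and it is positive over $\{f>t\}$. This open set therefore has no mass, and so it misses the support of $V$. Now let $t$ decrease to $c$.
\end{proof}

\section{Convex Functions in the Gibbons--Hawking Ansatz}

\subsection{The Hessian of a Euclidean distance}
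Both theorems come from the following estimate.

\begin{proposition}\label{Hessian}
Let $o\in\R^3$ and let $r:=|x-o|$. Then, on $\pi^{-1}(U\setminus\{o\})$,
\[
4\phi^2\Hess r\;\geq\;\sum_{j=1}^k\frac{r_j-|p_j-o|}{r\,r_j^2}\;g.
\]
\end{proposition}

\begin{proof}
By homogeneity, it is enough to test the inequality on a vector $v$ with $g(v,v)=\phi$. Along the geodesic with initial velocity $v$, we have $\Hess r(v,v)=\ddot r$ at time $0$. Set $n:=(x-o)/r$ and $n_j:=(x-p_j)/r_j$, so that $\nabla\phi=-\sum_jn_j/(2r_j^2)$. Lemma \ref{Rotation} gives
\begin{equation}\label{rddot}
\ddot r=\frac{|\dot x|^2-\la\dot x,n\ra^2}{r}+\la n,\ddot x\ra
=\frac{1-\la n,Rn\ra}{2r}+\frac{1}{4\phi}\sum_{j=1}^k\frac{\la n,Rn_j\ra}{r_j^2}.
\end{equation}
Multiply by $4\phi$. Since $1-\la n,Rn\ra\geq0$ and $2\phi\geq\sum_j1/r_j$, we obtain
\[
4\phi\,\ddot r\;\geq\;\sum_{j=1}^k\frac{r_j+\la n,R(rn_j-r_jn)\ra}{r\,r_j^2}.
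\]
As $n$ and $n_j$ are unit vectors, $|rn_j-r_jn|=|rn-r_jn_j|=|p_j-o|$. By the Cauchy--Schwarz inequality, the $j$-th numerator is at least $r_j-|p_j-o|$. Multiplying by $\phi=g(v,v)$ completes the proof.
\end{proof}

\subsection{Two centres}

\begin{proof}[Proof of Theorem \ref{TwoCentres}]
Let $f:=r_1+r_2$ and $d:=|p_1-p_2|$. By the triangle inequality, $\{f\leq d\}=S$. The set $\{f>d\}$ lies over $U$, so $f$ is smooth there. Adding the cases $o=p_1$ and $o=p_2$ of Proposition \ref{Hessian}, we find on this set
\[
4\phi^2\Hess f\;\geq\;\left(\frac{1}{r_1^2}+\frac{r_2-d}{r_1r_2^2}+\frac{1}{r_2^2}+\frac{r_1-d}{r_2r_1^2}\right)g
=\frac{f\,(f-d)}{r_1^2r_2^2}\,g>0.
\]
By Lemma \ref{Barrier} with $c=d$, every compactly supported stationary varifold is supported in $S$. In particular, there is no compact minimal hypersurface. A compact minimal surface has open and closed image in the connected surface $S$, so its image is $S$.
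\end{proof}

\subsection{Any number of centres}

\begin{proof}[Proof of Theorem \ref{ManyCentres}]
Take $o=0$, so that $r=|x|$. If $r>2\max_j|p_j|$, then $r_j\geq r-|p_j|>|p_j|$ for every $j$, and Proposition \ref{Hessian} gives $\Hess r>0$. The first claim follows from Lemma \ref{Barrier}.

Now let $p_1=0$ and $0<r<r_0$. For $j\geq2$ we have $r_j-|p_j|\geq-r$, and so $r_j>\sqrt{k-1}\,r$ by the choice of $r_0$. Hence
\[
4\phi^2\Hess r\;\geq\;\Bigl(\frac{1}{r^2}-\sum_{j=2}^k\frac{1}{r_j^2}\Bigr)g>0.
\]
Apply Lemma \ref{Barrier} in $M=\pi^{-1}(\{r<r_0\})$ with $c=0$. It shows that a stationary integral varifold with compact support in $M$ is supported at the single point $\pi^{-1}(0)$. Such a varifold is zero.
\end{proof}

\begin{remark}
The constant $2$ is the best one for which the spheres $\{|x|=r\}$ always lift to convex hypersurfaces. Indeed, let $k=1$, $m=0$ and $x=sp_1\neq0$ with $1<s<2$. A geodesic with $q=0$ and $\dot x\perp x$ is tangent to the level set of $r$ and has $Rn=-n$. Then \eqref{rddot} gives $\ddot r=1/r-1/(2r_1)<0$.
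\end{remark}

\begin{remark}
The confinement statements extend to the multi-centred spaces of \cite{Tr22}, for which $\phi=m+\sum_jc_j/(2r_j)$ with positive integers $c_j$. Lemma \ref{Rotation} is unchanged, and the $j$-th summand in Proposition \ref{Hessian} is multiplied by $c_j$. For two centres this gives
\[
4\phi^2\Hess f\;\geq\;\frac{(c_1r_2+c_2r_1)(f-d)}{r_1^2r_2^2}\,g,
\]
which is again positive where $f>d$. Theorem \ref{ManyCentres} holds with $\sum_{j\geq2}c_j/c_1$ in place of $k-1$ in the definition of $r_0$.
\end{remark}

\end{document}
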